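\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Dissipation and Truncation in Thermalized Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu and Taylor proposed that steep dissipation drives a fluid to its Galerkin truncation even when the truncation wavenumber $K$ grows without bound. We prove this for the three-dimensional Navier--Stokes equations with thermalized data, on the turnover time scale of the truncation, and we determine which dissipation rates achieve it. For a rate $\mu d(k)$ with $d(k)/k$ increasing, convergence holds as $\mu\to0$ if and only if $d(\sigma k)/d(k)\to\infty$ for every $\sigma>1$. Growth faster than any power is not enough. The error estimate is uniform in $K$, allows a large-scale flow, and has the optimal exponent: for the rate $\mu[\cosh(k/k_c)-1]$ the mean-square error is $K^{-1+o(1)}$. The rescaled solutions converge in law to a single conservative flow on $\mathbb R^3$. An exact solution shows that on the large-eddy time scale the cosh model is not conservative.
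\end{abstract}

\maketitle

Truncating the Euler equations in Fourier space leaves a system that conserves energy and phase-space volume, and so has an absolute equilibrium with a $k^2$ spectrum \cite{Lee}. Simulations show its small scales settling into this state while the large scales still cascade \cite{Cichowlas}. An unforced viscous fluid has no such equilibrium. Frisch et al.\ \cite{Frisch} observed, however, that a high power $\alpha$ of the Laplacian acts much like a truncation, and they read the spectral bottleneck as unfinished thermalization. Zhu and Taylor \cite{ZT} carried the idea over to other steep dissipation rates, and asked whether it survives when the truncation wavenumber itself tends to infinity.

To be precise, consider in a box of period $2\pi$ the equations
\begin{equation}\label{eq:NS}
\partial_t u+\D u=B(u,u),\qquad \partial_t u_G=\Pi B(u_G,u_G),\qquad u(0)=u_0,\quad u_G(0)=\Pi u_0 .
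\end{equation}
Here $B(a,c)=-P(a\cdot\nabla c)$, $P$ is the solenoidal projector, and $\Pi$ keeps the modes with $k=|\bm k|\le K$. The dissipation rate $\D(k)\ge0$ is finite, nondecreasing and unbounded. In the language of \cite{ZT}, the convergence of $u$ to $u_G$ is \emph{actual} if $K$ is fixed and \emph{potential} if $K\to\infty$. Their main model is the coshcosity $\D(k)=\mu[\cosh(k/k_c)-1]$.

Potential convergence compares two systems with ever more degrees of freedom. Does it hold at all? Which rates produce it, and how fast? Is there a limiting system? We first place our answers beside the earlier work.

{\it a)} Convergence at fixed $K$ was announced in \cite{Frisch}, and the crossover at finite $\alpha$ was studied in \cite{BR}. Agrawal et al.\ \cite{Agrawal} estimated heuristically that a decaying flow needs $\alpha\gg K^4$ to follow the truncated dynamics over large-eddy times. We know of no rigorous estimate that is uniform in $K$. We prove one for thermalized data (Theorem 1). Over any fixed number of turnover times of the truncation scale, it is enough that $\alpha\to\infty$, however slowly compared with $K$.

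{\it b)} The condition proposed in \cite{ZT}, on the strength of scaling arguments and closure computations, is growth of $\D$ faster than any power. We obtain a necessary and sufficient condition, and a lower bound that matches the exponent of our error estimate (Theorem 2). Growth faster than any power turns out to guarantee convergence only along a subsequence.

{\it c)} It was also suggested in \cite{ZT}, with reservations, that the potential limit is a conservative system. Equilibrium dynamics in infinite volume have been constructed for anharmonic lattices and for Schr\"odinger equations \cite{LLL,Bourgain}. We construct one for the truncated Euler equations and show that it is the potential limit (Theorem 3). The time scale matters: over large-eddy times coshcosity can dissipate a fixed fraction of the energy (Proposition 4).

All velocity fields below are real, solenoidal and of zero mean. Norms $\|\cdot\|_p$ are taken with the volume normalized to one, $\|\cdot\|=\|\cdot\|_2$, and for random fields $\nn f_p=(\E\|f\|_p^p)^{1/p}$. Let $K\ge2$ and let $H_K$ be the range of $\Pi$. Its real dimension $N\asymp K^3$ is twice the number of retained modes. The absolute equilibrium is the centered Gaussian field $\xi\in H_K$ whose covariance is $N^{-1}$ times the identity, so that $\E\|\xi\|^2=1$. Other temperatures are reached by rescaling velocity and time.

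The turnover time at wavenumber $K$ is then $1/K$. We therefore put
\[
s=Kt,\qquad b=B/K,\qquad g=\D/K,\qquad X=\sup_{0\le s\le\tau}\|u(s)-u_G(s)\| ,
\]
and write a prime for $\partial_s$. By a solution $u$ we mean a Leray solution: it is weakly continuous in $L^2$, satisfies $u'+gu=b(u,u)$ mode by mode, and obeys
\begin{equation}\label{eq:energy}
\|u(s)\|^2+2\int_0^s\ip{gu}{u}\,dr\le\|u_0\|^2 .
\end{equation}
Such solutions exist by the usual compactness argument, and with exponential dissipation they are smooth \cite{Bardos}. We do not need uniqueness. In expectations, $u$ is any measurable choice of solution.

The thermal field may ride on a large-scale flow $U$, which is deterministic, satisfies $\|U\|_\infty\le\Lambda$, and has no modes above some $m\le K/2$. We take $m=0$ when $U=0$. The small parameter is any number $\Delta$ such that
\begin{equation}\label{eq:Delta}
\Delta\ \ge\ \frac{m^2}{K^2}+\frac1{K^3}\sum_{0<k\le K}\min\{1,g(k)\}+\frac1{K^3}\sum_{K<k\le 2K}\min\Big\{1,\frac1{g(k)}\Big\},
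\end{equation}
where the sums run over $\bm k\in\mathbb Z^3$. They measure the fraction of modes on which the dissipation differs from a truncation.

\medskip
\noindent{\it Theorem 1.} There are constants $C$ and $\Delta_0\in(0,1/2]$, depending only on $\Lambda$, with the following property. Let $\Delta\le\Delta_0$, $\tau\ge1$ and $M=\exp\big(C\tau\sqrt{\ln(1/\Delta)}\big)$.

(i) If $u_0=U+\xi$, then $\E X^2\le M\Delta$.

(ii) Let $\lambda>0$. For $\xi$ outside a set of probability at most $2e^{-N\lambda^2/4}$, every $u_0\in L^2$ and every solution satisfy
\[
X\le M\big(\Delta^{1/2}+\lambda+\|u_0-U-\xi\|\big).
\]

\noindent{\it Theorem 2.} Let $U=0$ and $u_0=\xi$.

(i) Along any sequence of pairs $(\D,K)$ with $K\to\infty$, the following are equivalent: $X\to0$ in probability for some $\tau>0$; $\E X^2\to0$ for every $\tau>0$; and
\begin{equation}\label{eq:crit}
\D(\sigma K)/K\to0\ \text{ for all }\sigma<1,\qquad \D(\sigma K)/K\to\infty\ \text{ for all }\sigma>1 .
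\end{equation}

(ii) If a fraction $\varphi>0$ of the retained modes has $\frac12\le g\le1$, and $\tau\ge1$, then $\E X^2\ge c\,\varphi/\ln(2/\varphi)$ with an absolute constant $c>0$.

\medskip
\noindent{\it Theorem 3.} Let $U=0$, $u_0=\xi$ and $K\to\infty$, and assume \eqref{eq:crit}. Let $x_0$ be an independent uniform point of the box. Then $u(x_0+y/K,s)$ converges in law, in $L^2_{\rm loc}(\mathbb R^3\times[0,\infty))$, to a homogeneous random field $W(y,s)$ that does not depend on $\D$. This field solves, in mean square, the Euler equations on $\mathbb R^3$ truncated at unit wavenumber. At every time it is the isotropic Gaussian field with energy spectrum $\frac32k^2$ on $k<1$.

\medskip
Theorem 1 gives convergence even for $\tau$ as large as a small multiple of $\sqrt{\ln(1/\Delta)}$. Exact equilibrium is not required. Since $\Delta$ may be enlarged, part (ii) gives $X\to0$ in probability after any perturbation of vanishing energy, and for any fixed bounded $U$ (approximate it by Fej\'er means). It also allows $\xi$ to have any law of relative entropy $o(K^3)$ with respect to equilibrium. Indeed, an event of equilibrium probability $p$ has probability at most $(\text{entropy}+\ln2)/\ln(1/p)$ under such a law.

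We now apply these results to coshcosity with $k_c$ fixed. Define $K$ by $\D(K)=K$, so that $K\sim-k_c\ln\mu$ as in \cite{ZT}. Then $g(k)=\sinh^2(k/2k_c)/\sinh^2(K/2k_c)$, whence
\begin{equation}\label{eq:layer}
\min\{g(k),1/g(k)\}\le e^{-|k-K|/k_c}.
\end{equation}
A shell of unit width below $2K$ holds $O(K^2)$ modes, so we may take $\Delta=C/K$ whenever $m\le\sqrt K$. The classical count $\frac{4\pi}3R^3+O(R^{3/2})$ of lattice points in a ball of radius $R$ gives $\varphi\ge c/K$. Hence, for $u_0=\xi$, $\tau\ge1$ and small $\mu$,
\[
\frac{c}{K\ln K}\ \le\ \E X^2\ \le\ \frac1K\,e^{C\tau\sqrt{\ln K}},
\]
with constants depending on $k_c$. In the scaling $k_c=-K/\ln\mu$ of \cite{ZT}, with $K$ fixed off the lattice and $U=0$, the right side of \eqref{eq:Delta} also tends to zero. So the same estimate covers actual convergence of thermal data.

For the hyperviscosity $\D=K(k/K)^{2\alpha}$, condition \eqref{eq:crit} says exactly that $\alpha\to\infty$. The same counting shows that $\E X^2=\alpha^{-1+o(1)}$ at fixed $\tau\ge1$ when $\alpha\to\infty$ with $\alpha\le K$.

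More generally, let $\D=\mu d(k)$ with $d(k)/k$ continuous, strictly increasing and unbounded. \emph{Some choice of $K(\mu)\to\infty$ gives potential convergence as $\mu\to0$ if and only if $d$ is rapidly varying}, that is,
\begin{equation}\label{eq:rapid}
d(\sigma k)/d(k)\to\infty\quad\text{as }k\to\infty,\ \text{ for every }\sigma>1 .
\end{equation}
To see this, let $K_d$ solve $\mu d(K_d)=K_d$. It takes all large values as $\mu\to0$, so for $K=K_d$ the conditions \eqref{eq:crit} and \eqref{eq:rapid} coincide. If any other $K(\mu)$ satisfies \eqref{eq:crit}, then $K/K_d\to1$, because $\mu d(k)/k$ crosses $1$ only at $K_d$. By monotonicity $K_d$ then satisfies \eqref{eq:crit} too.

Condition \eqref{eq:rapid} is strictly stronger than growth faster than any power. Take $d=k^2H(k)$, with $H$ positive, continuous, nondecreasing and equal to $\exp(4^j)$ on $[4^j,2\cdot4^j]$. Then $d$ grows exponentially, yet $d(2\cdot4^j)=4d(4^j)$. On the other hand, growth faster than any power provides $k_j\to\infty$ and $\sigma_j\downarrow1$ with $d(\sigma_jk_j)/d(k_j)\to\infty$. So \eqref{eq:crit} does hold along the sequence $K=k_j$, $\mu=k_j[d(k_j)d(\sigma_jk_j)]^{-1/2}$.

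\medskip
We turn to the proofs. The difficulty is that $u$ is controlled only through its energy, while the thermal strain is unbounded as $K\to\infty$, even in turnover units. We shall compare both $u$ and $u_G$ with a third field, from which the peaks have been removed without leaving $H_K$. Removing peaks above a height $A$ costs $e^{-cA^2}$, while errors grow only like $e^{CA\tau}$. A balance of this kind underlies Yudovich's uniqueness argument \cite{Yudovich} and the constructions in \cite{LLL,Bourgain}.

We first collect some facts about $\xi$. For a symmetric set $S$ of retained modes, $f_S$ denotes the part of $f$ in $S$. If $S$ holds a fraction $\varphi$ of the retained modes, then $\xi_S$ is a homogeneous Gaussian field with $\E|\xi_S(x)|^2=\varphi$, so $\nn{\xi_S}_p\le C_p\varphi^{1/2}$. For $f\in H_K$, Bernstein's inequality gives $\|\nabla f\|_p\le CK\|f\|_p$, and $\|\partial_ef\|_\infty\le K\|f\|_\infty$ in every unit direction $e$.

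Let $e^1_{\bm p},e^2_{\bm p}$ be a real orthonormal basis of the plane normal to $\bm p$, and let $P_{\bm k}$ be the symbol of $P$. Wick's formula gives
\begin{equation}\label{eq:wick}
\E|\hat b_{\bm k}(\xi,\xi)|^2=\frac1{2K^2N^2}\sum_{\bm p+\bm q=\bm k}\ \sum_{i,j=1}^2\big|(\bm k\cdot e^i_{\bm p})P_{\bm k}e^j_{\bm q}+(\bm k\cdot e^j_{\bm q})P_{\bm k}e^i_{\bm p}\big|^2 ,
\end{equation}
where $\bm p,\bm q$ are retained modes. Also $\E|\hat b_{\bm k}(U,\xi)|^2\le2\|U\|^2/N$. Hence
\begin{equation}\label{eq:mode}
\E|\hat b_{\bm k}(U+\xi,\xi)|^2\le CK^{-3}\ \text{ for all }\bm k,\qquad \hat b_{\bm k}(U+\xi,\xi)=0\ \text{ for }k>2K .
\end{equation}
The inner sum in \eqref{eq:wick} does not depend on the bases. Taking $e^j_{\bm q}$ normal to the triad and $e^i_{\bm p}$ in its plane shows that it is at least $|\bm k\times\bm p|^2/p^2$. If $K<k\le\sigma K$ with $\sigma<2$, the admissible $\bm p$ include a ball of radius $(1-\sigma/2)K$ about $\bm k/2$. So for large $K$,
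\begin{equation}\label{eq:modelow}
\E|\hat b_{\bm k}(\xi,\xi)|^2\ge c_\sigma K^{-3}\qquad(K<k\le\sigma K).
\end{equation}

We shall use two Gaussian inequalities. \v Sid\'ak's inequality \cite{Sidak} states that centered jointly Gaussian variables $Y_j$ satisfy $\Pr(|Y_j|\le a_j\ \forall j)\ge\prod_j\Pr(|Y_j|\le a_j)$. Maurey's inequality \cite{Maurey}, in our normalization, states that for every Borel set $\mathcal A$ in the range of $\xi_S$,
\begin{equation}\label{eq:maurey}
\E\exp\big[\tfrac N4\,{\rm dist}(\xi_S,\mathcal A)^2\big]\le1/\Pr(\xi_S\in\mathcal A).
\end{equation}
The idea of combining \v Sid\'ak's inequality with concentration to project onto an intersection of slabs comes from discrepancy theory \cite{Discrepancy}.

\medskip
\noindent{\it Lemma 1.} Let $S$ hold a fraction $\varphi$ of the retained modes, and let $A\ge5$. Let $\Phi$ be the nearest-point projection in $L^2$ onto the convex set $\mathcal C$ of fields $z$ with modes in $S$ and $\|z\|_\infty\le A\varphi^{1/2}$. Then
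\[
\E\|\xi_S-\Phi\xi_S\|^2\le Ce^{-A^2/24}.
\]

{\it Proof.} Take a grid of at most $CK^3$ points that comes within $1/(2K)$ of every point of the box. By Bernstein's inequality, the supremum of each component of $\xi_S$ is at most twice its maximum modulus on the grid. So $\xi_S\in\mathcal C$ if all components at all grid points have modulus at most $A\varphi^{1/2}/(2\sqrt3)$. Each of these Gaussian variables has variance at most $\varphi$, and so exceeds that level with probability at most $e^{-A^2/24}<1/2$. \v Sid\'ak's inequality gives $\Pr(\xi_S\in\mathcal C)\ge\exp(-CK^3e^{-A^2/24})$. Now apply \eqref{eq:maurey} and Jensen's inequality. $\square$

\medskip
The second lemma is the classical relative energy estimate \cite{Lions}, with a weight adapted to the dissipation.

\medskip
\noindent{\it Lemma 2.} Let $v\in C^1([0,\tau];H_K)$ satisfy $\|v\|_\infty\le L$, and put $R=v'-b(v,v)$. Then for $s\le\tau$,
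\[
\|u(s)-v(s)\|^2\le e^{(1+2L)\tau}\Big(\|u_0-v(0)\|^2+\int_0^\tau\|(1+g)^{-1/2}(R+gv)\|^2\,dr\Big).
\]
The same bound holds for $u_G$, with $\|\Pi R\|^2$ as the integrand.

{\it Proof.} Let $\delta=u-v$. Since $v$ has finitely many modes, it is an admissible test field, and $-\ip{b(u,u)}{v}=\ip{b(\delta,v)}{\delta}+\ip{b(v,v)}{\delta}$. Together with \eqref{eq:energy} this gives
\[
\tfrac12\|\delta(s)\|^2\le\tfrac12\|\delta(0)\|^2+\int_0^s\big[\ip{b(\delta,v)}{\delta}-\ip{g\delta}{\delta}-\ip{R+gv}{\delta}\big]dr .
\]
The first term in the bracket is at most $L\|\delta\|^2$, by Bernstein's inequality. The last has modulus at most $\frac12\|(1+g)^{-1/2}(R+gv)\|^2+\frac12\ip{(1+g)\delta}{\delta}$. Gronwall's lemma concludes. For $u_G$ the same computation applies with $g=0$ and $\delta\in H_K$, and $\|\Pi u_0-v(0)\|\le\|u_0-v(0)\|$. $\square$

\medskip
{\it Proof of Theorem 1.} Let $w$ solve the truncated equation swept by the frozen flow $U$,
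\[
w'=\Pi\,b(U+w,w),\qquad w(0)=\xi .
\]
This equation conserves $\|w\|$. It also conserves volume in $H_K$, since its linear part is antisymmetric and its quadratic part is divergence free \cite{Lee}. Hence $w(s)$ has the law of $\xi$ for every $s$. When $U=0$ and $u_0=\xi$ we have $w=u_G$.

By the H\"older and Bernstein inequalities $\nn{w'}_2\le C$, so $\nn{w(s+r)-w(s)}_2\le Cr$. Interpolation with $\nn w_6\le C$ gives $\nn{w(s+r)-w(s)}_4\le Cr^{1/4}$. Inserting this in the equation, we obtain
\begin{equation}\label{eq:holder}
\nn{w'(s+r)-w'(s)}_2\le Cr^{1/4}.
\end{equation}

Now let $S$ be the set of retained modes with $g\le1$. By \eqref{eq:Delta}, the other retained modes form a fraction at most $C\Delta$, so $\nn{w-w_S}_4\le C\Delta^{1/2}$. Choose $h=\Delta^2$ and $A^2=192\ln(1/\Delta)$. By Lemma 1, $\zeta=w_S-\Phi w_S$ satisfies $\nn{\zeta(s)}_2\le Ch^2$. The comparison field is
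\[
v=U+z,\qquad z(s)=\frac1h\int_0^h\Phi w_S(s+r)\,dr .
\]
It is $C^1$ in time, and $\|v\|_\infty\le\Lambda+A$.

The difference $\eta=w_S-z$ satisfies
\[
\eta(s)=\frac1h\int_0^h[w_S(s)-w_S(s+r)+\zeta(s+r)]\,dr,\qquad
\eta'(s)=\frac1h\int_0^h[w_S'(s)-w_S'(s+r)]\,dr+\frac{\zeta(s+h)-\zeta(s)}h .
\]
Thus $\nn\eta_2\le Ch$ and, by \eqref{eq:holder}, $\nn{\eta'}_2\le Ch^{1/4}=C\Delta^{1/2}$. Since $\nn\eta_6\le CA$, interpolation gives $\nn\eta_4\le CAh^{1/4}$. Altogether,
\begin{equation}\label{eq:wz}
\nn{w-z}_2+\nn{\eta'}_2\le C\Delta^{1/2},\qquad \nn{w-z}_4\le CA\Delta^{1/2}.
\end{equation}

Let $F$ be the part of $b(U+w,w)$ outside $S$. Since $v'=b(U+w,w)-F-\eta'$, the residual of $v$ is
\[
R=-F+\big[\,b(w-z,w)+b(v,w-z)-b(v,U)-\eta'\,\big].
\]
Each term in the bracket has $\nn\cdot_2$ norm at most $CA\Delta^{1/2}$. For the first we use H\"older's inequality in $L^4$ and \eqref{eq:wz}. For the second and third we use $\|v\|_\infty\le CA$, \eqref{eq:wz} and $\|\nabla U\|\le m\Lambda$. The last is bounded in \eqref{eq:wz}. The term $F$ is not small, but \eqref{eq:mode} and \eqref{eq:Delta} give
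\[
\E\|(1+g)^{-1/2}F\|^2+\E\|\Pi F\|^2\le C\Delta .
\]

It remains to bound $gv$. Since $g\le1$ on $S$, we have $\nn{gz}_2\le\nn{gw_S}_2+\nn\eta_2\le C\Delta^{1/2}$. A fixed fraction of the retained modes lies above $K/2$, so \eqref{eq:Delta} and monotonicity give $\min\{1,g(m)\}\le C\Delta$. For $\Delta_0$ small this yields $\|gU\|\le C\Delta$.

We have shown that the function $\rho(\xi)\ge0$ defined by
\[
\rho^2=\|U+\xi-v(0)\|^2+\int_0^\tau\big(\|(1+g)^{-1/2}(R+gv)\|^2+\|\Pi R\|^2\big)ds
\]
satisfies $\E\rho^2\le C\tau A^2\Delta$. Apply Lemma 2 to both $u$ and $u_G$. For \emph{every} $\xi\in H_K$ and every $u_0\in L^2$ it gives
\begin{equation}\label{eq:key}
X\le4e^{(1+\Lambda+A)\tau}\big(\rho(\xi)+\|u_0-U-\xi\|\big).
\end{equation}
Part (i) follows, with the factor $\tau A^2$ absorbed in $M$.

For part (ii), the set $\mathcal G=\{\rho^2\le2\E\rho^2\}$ has probability at least $1/2$. By \eqref{eq:maurey}, $\xi$ lies within $\lambda$ of some $\tilde\xi\in\mathcal G$, except with probability at most $2e^{-N\lambda^2/4}$. Use \eqref{eq:key} with $\tilde\xi$ in place of $\xi$. $\square$

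\medskip
{\it Proof of Theorem 2.} Here $w=u_G$ and $\|u\|\le\|w\|=\|\xi\|$.

(i) If \eqref{eq:crit} holds, monotonicity shows that the right side of \eqref{eq:Delta} tends to zero, and Theorem 1 applies. Conversely, let $X\to0$ in probability for some $\tau>0$. Since $X\le2\|\xi\|$ and $\E\|\xi\|^4\le3$, we have $\E X^2\to0$.

First fix $\sigma<1$, and let $S$ be the shell $\sigma K<k\le K$. By \eqref{eq:energy},
\[
2g(\sigma K)\int_0^\tau\|u_S\|^2ds\le\|w(\tau)\|^2-\|u(\tau)\|^2\le2\|\xi\|X .
\]
The mean of the integral tends to $\tau(1-\sigma^3)$, because $u$ approaches $w$ and $w$ is in equilibrium. The mean of the right side tends to zero. Hence $g(\sigma K)\to0$.

Next fix $\sigma\in(1,2)$, and suppose that $g(\sigma K)\le\Gamma$ along a subsequence. Let $Q$ be the multiplier $\chi(k/K)$, where $0\le\chi\le1$ is smooth, nonzero and compactly supported in $(1,\sigma)$. Since $Qw=0$, we have $\|Qu\|\le X$, and the equation for $u$ gives
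\[
\Big\|\int_0^sQ\,b(u,u)\,dr\Big\|\le(1+\Gamma s)X\qquad(s\le\tau).
\]
The map $a\otimes a\mapsto Qb(a,a)$ is convolution with a rescaled and periodized Schwartz kernel, so it is bounded on every $L^p$ uniformly in $K$. Put $J=Qb(w,w)$. Then $\|Qb(u,u)-J\|_1\le C\|\xi\|X$, and therefore $\nn{\int_0^sJ\,dr}_1\to0$.

The same kernel bound gives $\nn{J(r)-J(0)}_1\le Cr$. So $\limsup\nn{J(0)}_1\le Cs$ for every $s\in(0,\tau]$, which means $\nn{J(0)}_1\to0$. As $\nn{J(0)}_4\le C$, interpolation gives $\nn{J(0)}_2\to0$. This contradicts \eqref{eq:modelow}, and \eqref{eq:crit} follows.

(ii) Let $S$ be the set of retained modes with $\frac12\le g\le1$, and put $Z=\Phi\xi_S$. In Lemma 1 take $A^2=24\ln(C_1/\varphi)$, with $C_1$ so large that $A\ge5$ and $\nn{Z-\xi_S}_2\le\varphi^{1/2}/8$. We have $\|Z\|_\infty\le A\varphi^{1/2}$, and $\|Z\|\le\|\xi_S\|$ because $0\in\mathcal C$.

Test both equations with $Z$ and write $\delta=u-w$. For $s\le1$,
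\begin{equation}\label{eq:test}
\int_0^s\ip{gw}{Z}dr=-\ip{\delta(s)}{Z}+\int_0^s\ip{b(u,u)-b(w,w)-g\delta}{Z}dr\le2\|Z\|X+2A\varphi^{1/2}\|\xi\|X .
\end{equation}
By \eqref{eq:mode}, $\nn{w_S(r)-\xi_S}_2\le Cr\varphi^{1/2}$. Hence $\E\ip{gw(r)}{Z}\ge(\frac12-\frac18-Cr)\varphi\ge\varphi/4$ for $r$ below an absolute constant $s_0\le1$. Averaging \eqref{eq:test} at $s=s_0$ gives $\varphi\le CA\varphi^{1/2}(\E X^2)^{1/2}$, as claimed. $\square$

\medskip
{\it Proof of Theorem 3.} Averaging over $x_0$ turns the norm on the box into local norms in $y$. By Theorem 2 it therefore suffices to treat $w=u_G$.

In the variable $y$, with wavevector $\bm p=\bm k/K$, we have $w'=\mathcal T(w\otimes w)$. Here $\mathcal T$ is the multiplier $T\mapsto-iP_{\bm p}T\bm p$ restricted to the unit ball, and its norm is at most one. For an integer $A\ge1$, let $0\le\chi_A\le1$ be smooth, radial, compactly supported in $0<p<1$, and equal to one for $e^{-A^2}\le p\le1-e^{-A^2}$. Then $\mathcal T_A=\chi_A\mathcal T$ is convolution in $y$ with a Schwartz kernel that does not depend on $K$. For $a\in\mathbb R^3$ put $\Theta_A(a)=\bar a\otimes\bar a$, where $\bar a$ is the point nearest to $a$ in the ball of radius $A$. This function is bounded and $2A$-Lipschitz.

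Let $V_A$ solve
\begin{equation}\label{eq:tamed}
V_A'=\mathcal T_A\Theta_A(V_A),\qquad V_A(0)=\xi .
\end{equation}
The residual of $w$ in this equation is $(1-\chi_A)\mathcal T(w\otimes w)+\mathcal T_A[w\otimes w-\Theta_A(w)]$. By \eqref{eq:mode} and the Gaussian tails of $w$, its $\nn\cdot_2$ norm is at most $C(e^{-cA^2}+K^{-1/2})$. Gronwall's lemma gives
\begin{equation}\label{eq:eps}
\limsup_{K\to\infty}\ \sup_{s\le\tau}\nn{w-V_A}_2\le\epsilon_A:=C\tau e^{2A\tau-cA^2}.
\end{equation}

Equation \eqref{eq:tamed} can be solved on $\mathbb R^3$ for any continuous initial field. Its Picard iterates converge uniformly with respect to that field, and each iterate depends continuously on it for locally uniform convergence, by dominated convergence. The solution therefore depends continuously on it as well.

The rescaled $\xi$ converges in law, locally uniformly, to the Gaussian field $\xi_\infty$ with spectral tensor $\frac3{8\pi}P_{\bm p}$ on $p<1$. Indeed, its covariance is a Riemann sum, and each of its derivatives has bounded variance. Hence the $V_A$ converge jointly in law to the solutions $W_A$ of \eqref{eq:tamed} issued from $\xi_\infty$.

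By \eqref{eq:eps} and Fatou's lemma, $\E|W_A-W_{A'}|^2\le(\epsilon_A+\epsilon_{A'})^2$ at every point with $s\le\tau$. So $W_A$ converges in mean square to a homogeneous field $W$. By \eqref{eq:eps} and the standard approximation theorem for weak convergence \cite{Billingsley}, the rescaled $w$ converges in law to $W$. The same argument at fixed $s$ shows that $W(\cdot,s)$ has the law of $\xi_\infty$.

Finally, $\Theta_A(W_A)-W\otimes W$ has root mean square at most $2A\epsilon_A+Ce^{-cA^2}$, which tends to zero. Also $\mathcal T_A(W\otimes W)\to\mathcal T(W\otimes W)$ in mean square, by dominated convergence in the spectral representation, with $\mathcal T$ taken on the open unit ball. Passing to the limit in the integrated form of \eqref{eq:tamed} gives $W'=\mathcal T(W\otimes W)$. $\square$

\medskip
One might hope that coshcosity is also conservative over fixed intervals of the original time $t$, at least for bounded data well below the truncation. A shear flow of the type used by DiPerna and Majda \cite{DM} shows that it is not.

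\medskip
\noindent{\it Proposition 4.} Take coshcosity with $k_c$ fixed, $\D(K)=K$ and $n=\lfloor K/2\rfloor$. Let $u_0=(\sin x_2,0,\cos nx_1)$. For all small $\mu$, the solution loses at least $c(k_c)>0$ of its energy by the time $t=4$, whereas $u_G$ loses none.

{\it Proof.} The solution is $(a\sin x_2,0,\theta)$, where $a=e^{-\D(1)t}$ and $\theta={\rm Re}\sum_j\theta_j(t)e^{i(nx_1+jx_2)}$. With $\D_j=\D(\sqrt{n^2+j^2})$,
\[
\dot\theta_j=\tfrac12na(\theta_{j+1}-\theta_{j-1})-\D_j\theta_j,\qquad\theta_j(0)=\delta_{j0}.
\]
The loss of $\|u\|^2$ is at least $\ell=\int_0^4\sum_j\D_j\theta_j^2\,dt$. Without the damping, the solution of this chain would be the Bessel function $\psi_j=J_{-j}(x)$, where $x=n\int_0^ta\,dt$. The identity $\int_0^\infty J_j^2\,dx/x=1/(2|j|)$ for $j\ne0$ \cite{Watson} gives $\int_0^4\psi_j^2\,dt\le C/(1+|j|)$.

Let $L\sim\sqrt3\,n$ be the largest $j$ with $n^2+j^2\le K^2$, and put $I=\sum_{|j|\le L}\theta_j\psi_j$. The transport terms telescope:
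\[
\dot I=\tfrac12na(c_L-c_{-L-1})-\sum_{|j|\le L}\D_j\theta_j\psi_j,\qquad c_j=\theta_{j+1}\psi_j+\theta_j\psi_{j+1}.
\]
For $|j|\in\{L,L+1\}$ we have $\D_j\ge cK$, so $\int_0^4\theta_j^2\,dt\le C\ell/K$. For $|j|\le L$, \eqref{eq:layer} gives $\D_j\le Ke^{-(L-|j|)/(3k_c)}$, so $\sum_{|j|\le L}\D_j\int_0^4\psi_j^2\,dt\le C$. The Cauchy--Schwarz inequality now yields $I(4)\ge1-C\ell^{1/2}$.

On the other hand, $\sum\psi_j^2=1$, $\sum j^2\psi_j^2=x^2/2$ and $\sum j^4\psi_j^2=3x^4/8+x^2/2$. At $t=4$ we have $x\sim4n$, so $\sum_{|j|>L}j^2\psi_j^2\ge(5-o(1))n^2$. By Cauchy--Schwarz, $\sum_{|j|>L}\psi_j^2\ge25/96-o(1)>1/4$. Since $\sum\theta_j^2\le1$, this gives $I(4)\le\sqrt3/2$, and hence $\ell\ge c$. $\square$

\medskip
In summary, potential convergence holds for thermalized three-dimensional flow exactly when the dissipation rate, measured against the turnover rate, becomes a step on the scale of $K$. The mean-square error is, up to a subpolynomial factor, the fraction of modes in the transition layer, both for coshcosity and for hyperviscosity. All admissible rates lead to the same conservative flow in infinite volume. These statements concern data near equilibrium and at most of order $\sqrt{\ln(1/\Delta)}$ turnover times. Proposition 4 shows that some restriction on the time or the data is needed. The approach to equilibrium from smooth data, the forced steady state, and the reduction of intermittency reported in \cite{ZT} are not addressed here.

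\end{document}
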